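\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Complex}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\bk}[1]{\langle #1 \rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\pd}{\partial}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\Lt}{\widetilde{\mathcal{L}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hc}{\mathbf{H}_{\mathrm{c}}}
\newcommand{\wh}{\widehat}
\newcommand{\psias}{\psi_{\mathrm{as}}}
\newcommand{\svect}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
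\newcommand{\myremark}{\medskip\noindent{\bf Remark.}\quad}
\newcommand{\myproof}{\noindent{\bf Proof.}\quad}
\newcommand{\myendproof}{\hspace*{\fill}{\bf\small Q.E.D.}\par\medskip}

\begin{document}

\begin{center}
{\bf\large STABLE DIRECTIONS FOR NONLINEAR EXCITED STATES:\\
A SHORT PROOF OF THE TSAI--YAU THEOREM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the cubic Schr\"odinger equation in $\R^3$ with a potential
that has two bound states. Tsai and Yau constructed solutions which
converge to a small excited state and have a prescribed radiation
profile. We give a short proof of their theorem, covering the resonant
and non-resonant cases together. The linearized flow is reduced to a
$4\times4$ matrix function, the Fermi golden rule shows that this matrix
is invertible on the continuous spectrum, and Wiener's lemma gives the
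decay. We construct neither the unstable eigenvalues nor a wave
operator. The error improves from $t^{-7/4}$ to $t^{-2}$, and the
potential need not be differentiable.
\end{abstract}

\section{Introduction}

Let $V$ be a real decaying potential on $\R^3$ and let $\la\neq0$ be a
real constant. We study the equation
\begin{equation}\label{Sch}
i\pd_t\psi=H_0\psi+\la|\psi|^2\psi,\qquad H_0=-\Delta+V .
\end{equation}
Our purpose is to give a simple construction of solutions that approach
a nonlinear excited state as $t\to\infty$.

Suppose that $H_0$ has two eigenvalues $e_0<e_1<0$, with real normalized
eigenfunctions $\phi_0,\phi_1$. From each of them bifurcates a curve of
small real solutions of
\begin{equation}\label{Q.eq}
H_0Q+\la Q^3=EQ ,
\end{equation}
see \cite{CR}. The solutions on the second curve are the {\it nonlinear
excited states}. With $n=\norm{Q}_{L^2}$, and with the sign of $Q$
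suitably chosen, they satisfy
\begin{equation}\label{Q.asym}
n^{-1}Q\to\phi_1\ \text{ in }H^2,\qquad E\to e_1,\qquad\text{as }n\to0 .
\end{equation}
We use nothing about them beyond \eqref{Q.eq} and \eqref{Q.asym}.
If $\psi=(Q+h)e^{-iEt}$, the linear part of the equation for $h$ is
$\pd_th=\L h$, where
\begin{equation}\label{L.def}
\L h=-i\left\{(H_0-E+2\la Q^2)h+\la Q^2\bar h\right\}.
\end{equation}
This operator is only real-linear, and spectral terms refer to its
complexification. Its continuous spectrum is $i\Sigma$, where
\[
\Sigma=\{\tau\in\R:|\tau|\ge|E|\}.
\]
The continuous spectral subspace $\Hc(\L)$ consists of those $h\in L^2$
that are annihilated by the Riesz projections of all eigenvalues outside
$i\Sigma$.

Put $e_{01}=e_1-e_0$. In the limit $n=0$, the eigenvalues of $\L$ are
$0$ and $\pm ie_{01}$. The last two are isolated in the {\it
non-resonant case} $e_0>2e_1$. They are embedded in the continuous
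spectrum in the {\it resonant case} $e_0<2e_1$. In that case the excited
state is generically unstable, and most nearby solutions relax to ground
states \cite{TY2}. Nevertheless, Tsai and Yau \cite{TY} found solutions
converging to the excited state in both cases.

We make the following assumptions.

\medskip
\noindent{\bf Assumption A0}: The only eigenvalues of $H_0$ are
$e_0<e_1<0$, and both are simple.

\medskip
\noindent{\bf Assumption A1}: $|V(x)|\le C(1+|x|)^{-\beta}$ for some
$\beta>3$, and zero is neither an eigenvalue nor a resonance of $H_0$.

\medskip
\noindent{\bf Assumption A2} (resonant case only): Let $P_c$ be the
projection onto the continuous spectral subspace of $H_0$, and let
$\varphi=\phi_0\phi_1^2$. There is $s_0>0$ with
\begin{equation}\label{FGR}
\gamma_0=\inf_{|s|<s_0}\Im\left(\varphi,\,
(H_0+e_0-2e_1+s-i0)^{-1}P_c\varphi\right)>0 .
\end{equation}

Here $(f,g)=\int\bar f\cdot g\,dx$. Assumptions A0 and A2 are those of
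\cite{TY}. Assumption A1 is weaker than the one made there, which
requires $\beta>5$ and bounds on derivatives of $V$.

\begin{theorem}\label{th:main}
Assume A0, A1 and one of the following:

(NR) $e_0>2e_1$;

(R) $e_0<2e_1$ and A2.

\noindent There is $n_0>0$ such that, for each excited state $Q$ with
$0<n\le n_0$, there are $\e_0(n)>0$ and $C(n)$ with the following
property. If $\xi_\infty\in\Hc(\L)\cap W^{2,1}\cap H^2$ and
$\e=\norm{\xi_\infty}_{W^{2,1}\cap H^2}\le\e_0(n)$, then there are a
solution $\psi\in C([0,\infty);H^2)$ of \eqref{Sch} and a real function
$\theta$ such that, for $t\ge0$,
\[
\norm{\psi(t)-\psias(t)}_{H^2}\le C(n)\e^2(1+t)^{-2},\qquad
|\theta(t)|\le C(n)\e^2(1+t)^{-1},
\]
where
\[
\psias(t)=Qe^{-iEt+i\theta(t)}+e^{-iEt}e^{t\L}\xi_\infty .
\]
\end{theorem}

This contains Theorem 1.1 of \cite{TY}, in which the error is
$C(n)\e^2(1+t)^{-7/4}$.

Most of the work in \cite{TY} goes into the estimates for $e^{t\L}$. The
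authors construct four eigenvalues at distance about $n^4$ from the
continuous spectrum and prove that they are simple. They estimate the
eigenvectors and the resolvent, exclude embedded eigenvalues and
threshold resonances, and prove coercivity of the linearized energy.
They then obtain decay from the $L^p$ theory of wave operators of Yajima
\cite{Y} and Cuccagna \cite{C}. Gustafson and Phan \cite{GP} extended
this spectral analysis to degenerate excited states. Nakanishi, Phan and
Tsai \cite{NPT} proved slower decay estimates, uniform in $n$, without
wave operators, but they too start from the spectral analysis of
\cite{TY}. General dispersive estimates for matrix operators, such as
those of \cite{RSS,ES,B}, have spectral hypotheses which would still
have to be checked.

Our proof rests on three observations.

\begin{enumerate}
\item For data in $\Hc(\L)$, the resolvent has no poles off the
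continuous spectrum. The unstable eigenvalues therefore need not be
found, or even counted. It suffices to show that one $4\times4$ matrix
is invertible on $\Sigma$. This is the only step that uses A2.

\item The smoothing estimate and the boundedness of the flow both follow
from its decay, by differentiating the $L^2$ norm.

\item The radiation need only be corrected for the phase $\theta$ to
first order. The nonlinear problem is then a polynomial fixed point
equation for a single function.
\end{enumerate}

The only estimate for a Schr\"odinger evolution that we quote concerns
the fixed self-adjoint operator $H_0$. Under A1 its spectrum in
$[0,\infty)$ is absolutely continuous and
\begin{equation}\label{disp}
\norm{e^{-itH_0}P_cf}_{L^\infty}\le C|t|^{-3/2}\norm{f}_{L^1},
\end{equation}
see \cite[Theorem 2]{GS}. This estimate is also an input in \cite{TY}.
Everything else that we quote is textbook material.

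Several of the ideas have earlier sources. The reduction to an equation
for the bound state amplitudes is the Feshbach method; for its
time-dependent and Laplace transform versions see \cite{SW,CS}.
Wiener's lemma and local analyticity are standard tools for Volterra
equations \cite{JSW}. Beceanu \cite{B} applied an operator-valued Wiener
theorem to matrix Schr\"odinger operators. He also passes to a positive
symbol, and notes that inversion preserves $t^{-3/2}$ decay. The duality
in \S\ref{sec:bound} comes from Kato's theory of smooth perturbations
\cite{K1}. From \cite{TY} we take the rotation of the radiation by the
phase, and the Lyapunov--Perron form of the fixed point problem.

\section{Linear analysis near an excited state}

Identify $h$ with $\svect{h\\ \bar h}$, so that
$L^2(\R^3,\Complex^2)$ is the complexification of the real space
$L^2(\R^3,\Complex)$. Then $\L=-i\HH$, where
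\[
\HH=\sigma(H_1+W),\quad H_1=H_0-E,\quad
\sigma=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\quad
W=\la Q^2\begin{bmatrix}2&1\\1&2\end{bmatrix}.
\]
The operator $\HH$, with domain $H^2$, is a bounded perturbation of the
self-adjoint operator $\sigma H_1$. Hence $e^{t\L}$ is a strongly
continuous group on $L^2$ and on $H^2$. We have
$\HH^*=\sigma\HH\sigma$. Also, $\HH$ has real coefficients and
anticommutes with the exchange of the two components. Its spectrum is
thus invariant under $\om\mapsto\bar\om$ and $\om\mapsto-\om$.

We write $\bk{t}=1+|t|$ and
\[
X=L^1\cap L^2,\qquad Y=L^2+L^\infty .
\]
Then $X\subset L^2\subset Y$ and $|(f,g)|\le\norm{f}_X\norm{g}_Y$.
Multiplication by a function in $L^1\cap L^\infty$ maps $Y$ to $X$. This
applies to $V$ and $W$, and $\norm{W}_{Y\to X}=O(n^2)$ by
\eqref{Q.asym}. The symbols $O(n^k)$ and $o(1)$ refer to $n\to0$ and are
uniform in all other variables. Constants $C$ may depend on $n$.

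\begin{theorem}\label{th:lin}
Under the assumptions of Theorem \ref{th:main}, the following hold for
all small $n>0$.

(1) Outside $i\Sigma$, the spectrum of $\L$ consists of finitely many
eigenvalues of finite algebraic multiplicity. The nonzero ones lie
within $o(1)$ of $\pm ie_{01}$, and are algebraically simple if they are
purely imaginary. The operator $\L$ maps its generalized null space in
$L^2(\R^3,\Complex)$ into $\R\,iQ$.

(2) The sum $\Pi_d$ of the Riesz projections of these eigenvalues
extends to a bounded map from $Y$ to $L^1\cap H^2$. We put
$\Pi_c=1-\Pi_d$; this is the projection onto $\Hc(\L)$.

(3) For all $t\in\R$,
\begin{equation}\label{decay}
\norm{e^{t\L}\Pi_cf}_Y\le C\bk{t}^{-3/2}\norm{f}_X .
\end{equation}

(4) For all $a<b$ and $G\in C([a,b];X)$,
\begin{equation}\label{smooth}
\Big\Vert\int_a^be^{(a-s)\L}\Pi_cG(s)\,ds\Big\Vert_{L^2}
\le C\norm{G}_{L^2([a,b];X)} .
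\end{equation}

(5) The operators $e^{t\L}\Pi_c$, $t\in\R$, are uniformly bounded on
$L^2$ and on $H^2$.
\end{theorem}

\myremark In \cite{TY}, $\Hc(\L)$ is described by the conditions
$\Im\int fh\,dx=0$, where $f$ runs over the real invariant spaces
belonging to $0$ and to the eigenvalues near $\pm ie_{01}$. By (1), the
sum of these spaces contains every scalar function in $\Ran\Pi_d$. The
set of such functions is closed under conjugation, since
$\L\bar f=-\overline{\L f}$. Moreover,
\begin{equation}\label{adj}
\Pi_d^*=\sigma\Pi_d\sigma,\qquad
\left(\sigma\svect{f\\ \bar f},\svect{h\\ \bar h}\right)
=2i\Im\int\bar fh\,dx .
\end{equation}
The conditions therefore imply $\Pi_dh=0$. So every profile allowed in
\cite{TY} is allowed in Theorem \ref{th:main}.

\subsection{Reduction to a matrix}

Let $\A$ be the class of functions of $t\in\R$, with scalar, vector or
operator values, for which
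\[
\norm{a}_\A=\operatorname*{ess\,sup}_t\,\bk{t}^{3/2}\norm{a(t)}<\infty .
\]
Note that $\norm{a}_{L^1}\le4\norm{a}_\A$. If $t=t_1+\dots+t_j$, then
$\bk{t}\le j\bk{t_k}$ for some $k$. Hence $\A$ is closed under
convolution, and convolution powers satisfy
\begin{equation}\label{powers}
\norm{a^{*j}}_\A\le j^{5/2}\norm{a}_{L^1}^{j-1}\norm{a}_\A .
\end{equation}
We put $\wh a(\om)=\int e^{i\om t}a(t)\,dt$. Functions given for $t\ge0$
are extended by zero, and for them we allow $\Im\om\ge0$. Our
operator-valued functions are strongly continuous for $t\ge0$, and their
integrals are taken in the strong sense.

For $t\ge0$ define
\[
T(t)=-ie^{-it\sigma H_1}P_c:X\to Y,\qquad K(t)=T(t)\sigma W:Y\to Y .
\]
By \eqref{disp} and unitarity, $\norm{T}_\A$ is bounded independently of
$n$. Thus $\norm{K}_\A=O(n^2)$. For small $n$ the series
$N=\sum_{j\ge1}K^{*j}$ converges in $\A$ by \eqref{powers}, and
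\begin{equation}\label{N}
1+\wh N=(1-\wh K)^{-1},\qquad \wh N=\wh T\sigma W+O(n^4).
\end{equation}
For $\Im\om>0$, and by continuity for real $\om\notin\Sigma$, we have
$\wh T(\om)=(\om-\sigma H_1)^{-1}P_c$. On $\Sigma$, $\wh T$ is the
boundary value of this resolvent from above.

Let $P=1-P_c$, acting on both components. Its range has dimension four.
On this range define
\begin{equation}\label{D.def}
D(\om)=\om-\sigma H_1-P\sigma W\big(1+\wh N(\om)\big),\qquad\Im\om\ge0 .
\end{equation}
This matrix is continuous in $\om$ and equals $\om-\sigma H_1+O(n^2)$.

Suppose that $\Im\om\ge0$, $\om\notin\Sigma$, $u\in H^2$ and
$(\om-\HH)u=f\in X$. Applying $P_c$ gives $u-Pu=\wh Tf+\wh Ku$, that is,
\begin{equation}\label{red1}
u=(1+\wh N)(Pu+\wh Tf).
\end{equation}
Applying $P$ and inserting \eqref{red1} gives
\begin{equation}\label{red2}
D(\om)Pu=Pf+\wh g(\om),\qquad g=P\sigma W(T+N*T)f\in\A .
\end{equation}

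\begin{lemma}\label{th:D}
For small $n$, the matrix $D(\tau)$ is invertible for every
$\tau\in\Sigma$.
\end{lemma}

\myproof Suppose that $D(\tau)c=0$ with $\norm{c}_{L^2}=1$ and
$\tau\ge|E|$. Then $(\tau-\sigma H_1)c=O(n^2)$. In the basis
$\svect{\phi_0\\0}$, $\svect{\phi_1\\0}$, $\svect{0\\ \phi_1}$,
$\svect{0\\ \phi_0}$, the matrix $\tau-\sigma H_1$ is diagonal. Up to
$o(1)$ its entries are
\[
\tau+e_{01},\quad\tau,\quad\tau,\quad\tau-e_{01}.
\]
The first three are bounded away from zero. After multiplying $c$ by a
phase, we get
\[
\tau=e_{01}+o(1),\qquad c=\svect{0\\ \phi_0}+o(1).
\]
In case (NR) we have $e_{01}<|e_1|$, so this contradicts $\tau\ge|E|$.

In case (R), consider the identity
\[
0=(\sigma c,D(\tau)c)=\big(c,(\tau\sigma-H_1-W)c\big)
-\big(Wc,\wh N(\tau)c\big).
\]
The first term on the right is real. Hence, by \eqref{N},
\begin{equation}\label{imag}
\Im\big(Wc,\wh T(\tau)\sigma Wc\big)=O(n^6).
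\end{equation}
Now $n^{-2}Wc=\la\svect{\varphi\\2\varphi}+o(1)$ in $X$, and
\[
\wh T(\tau)\sigma=-\diag\big((H_1-\tau-i0)^{-1},\,(H_1+\tau)^{-1}\big)P_c .
\]
The second entry is self-adjoint. Dividing \eqref{imag} by $n^4$, we
find
\[
\la^2\Im\big(\varphi,(H_0-E-\tau-i0)^{-1}P_c\varphi\big)=o(1).
\]
Since $E+\tau=2e_1-e_0+o(1)$, the left side is at least $\la^2\gamma_0$
by \eqref{FGR}. This is a contradiction for small $n$.

For $\tau\le-|E|$ the two components exchange roles and $-i0$ becomes
$+i0$. This changes only the sign of the imaginary part.
\myendproof

\subsection{The discrete spectrum}

We prove (1) and (2). Write $\HH=\HH_*+B$, with
$\HH_*=\sigma(-\Delta-E)$ and $B=\sigma(V+W)$. The operator
$B(\HH_*-\om)^{-1}$ is compact and analytic on the connected set
$\Complex\setminus\Sigma$, and is small for large $\Im\om$. By the
analytic Fredholm theorem, the spectrum of $\HH$ in this set is discrete
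and consists of eigenvalues of finite algebraic multiplicity
\cite[\S XIII.4]{RS}.

By \eqref{red1} and \eqref{red2} with $f=0$, each such eigenvalue with
$\Im\om\ge0$ is a zero of $\det D$. The zeros of $\det D$ form a compact
set within $o(1)$ of $\{0,\pm e_{01}\}$. By Lemma \ref{th:D} this set
does not meet $\Sigma$, so it contains only finitely many eigenvalues.
The lower half-plane follows by symmetry.

The operator $\HH$ differs from $\sigma(H_0-e_1)$ by $o(1)$ in norm.
Such a perturbation preserves the total algebraic multiplicity near an
isolated eigenvalue \cite[\S IV.3]{K2}. In case (NR) the multiplicity
near each of $\pm e_{01}$ is therefore one. In case (R) all real points
near $\pm e_{01}$ belong to $\Sigma$. In both cases the multiplicity near
$0$ is two. By \eqref{Q.eq} we have $\L(iQ)=0$. Since nonzero
eigenvalues occur in pairs $\pm\om$, there is no room for them near $0$.
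So the generalized null space has dimension two. A nilpotent map of a
plane sends it into any line contained in its kernel, here $\R\,iQ$.
This proves (1).

For $\om\notin\Sigma$, the resolvent $(\HH_*-\om)^{-1}$ acts on each
component by convolution with a kernel $\pm e^{-\mu|x|}/(4\pi|x|)$,
$\Re\mu>0$. It is thus bounded on $L^1$. If $u\in H^2$ and
$(\HH-\om)u=f\in L^1$, then $u=(\HH_*-\om)^{-1}(f-Bu)\in L^1$. By
induction along Jordan chains, $\Ran\Pi_d\subset L^1\cap H^2$. The same
holds for $\Ran\Pi_d^*$ by \eqref{adj}. Hence $\Pi_d$ is a finite sum of
operators $(v_j,\cdot)u_j$ with $u_j,v_j\in L^1\cap H^2$. This proves
(2).

\subsection{The decay estimate}

Let $\F$ be the set of functions $c+\wh a$ on $\R$, with
$c\in\Complex$ and scalar $a\in\A$. It is an algebra closed under
complex conjugation, and it contains $C_c^\infty(\R)$ and
$(\tau+i)^{-1}$. A vector or matrix is said to be in $\F$ if its entries
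are. We use the following known form of Wiener's lemma, proved in the
appendix.

\begin{lemma}\label{th:W}
If $m\in\F$ and $\inf_\R|m|>0$, then $1/m\in\F$.
\end{lemma}

We prove (3). Complex conjugation reverses time and commutes with
$\Pi_c$, so we may take $t\ge0$. By (2), $\Pi_c$ is bounded on $X$. Fix
$f=\Pi_cf\in X$ and put
\[
U(t)=e^{t\L}f,\qquad z(t)=PU(t),\qquad t\ge0 .
\]
By the uniform boundedness principle, it suffices to show that $U$
belongs to $\A$ as a $Y$-valued function. Duhamel's formula for $P_cU$
reads $U=z+iTf+K*U$. Since $N=K+N*K$, it follows that
\[
U=(z+iTf)+N*(z+iTf).
\]
We are left with proving $z\in\A$.

The restriction of $\HH$ to $\Ran\Pi_c$ has no spectrum outside
$\Sigma$. Hence
\[
\zeta(\om)=P(\om-\HH)^{-1}f
\]
is analytic in all of $\Complex\setminus\Sigma$. By \eqref{red2},
$D\zeta=Pf+\wh g$ for $\Im\om\ge0$, $\om\notin\Sigma$. Lemma \ref{th:D}
shows that $\zeta$ extends continuously from above to $\Sigma$. Since
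$D(\om)-\om$ is bounded, we also get
$|\zeta(\om)|\le C_f(1+|\om|)^{-1}$ for $\Im\om\ge0$.

By the Paley--Wiener theorem \cite[Theorem 19.2]{R}, a function analytic
in the upper half-plane, with bounded $L^2$ norms on horizontal lines,
is the transform of a function in $L^2(0,\infty)$. For large $\Im\om$ we
have $\wh z=i\zeta$. By uniqueness of the Laplace transform,
$z\in L^2(0,\infty)$, and $\wh z=i\zeta$ on $\R$ as well.

On the real line put $d(\tau)=D(\tau)/(\tau+i)$. Then
\[
d\in\F,\qquad d(\pm\infty)=1,\qquad
d\zeta=(\tau+i)^{-1}(Pf+\wh g)\in\F .
\]
By Lemma \ref{th:D}, the real zeros of $\det d$ form a compact subset of
the gap $(-|E|,|E|)$. Choose a smooth $\chi\ge0$, compactly supported in
the gap, which is positive at these zeros. As $\zeta$ is analytic in the
gap, $\chi\zeta\in C_c^\infty$. Therefore
\begin{equation}\label{key}
(d^*d+\chi)\,\zeta=d^*(d\zeta)+\chi\zeta\in\F .
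\end{equation}
The matrix $d^*d+\chi\in\F$ is positive definite at every point and
tends to $1$ at infinity. By Cramer's rule and Lemma \ref{th:W}, its
inverse is in $\F$. Thus $\zeta\in\F$. Since $\zeta$ vanishes at
infinity, this means $z\in\A$, and (3) is proved.

\subsection{Smoothing and boundedness}\label{sec:bound}

Let $v$ solve $\pd_tv=\L v+p$ in the sense of Duhamel's formula, with
$p$ continuous in $L^2$. Differentiating the norm of
$e^{it\sigma H_1}v$, we obtain
\begin{equation}\label{mass}
\Big|\frac d{dt}\norm{v}_{L^2}^2\Big|
=2\big|\Re(v,-i\sigma Wv+p)\big|
\le C\norm{Qv}_{L^2}^2+2|(v,p)| .
\end{equation}

To prove (4), take $v(t)=\int_t^be^{(t-s)\L}\Pi_cG(s)\,ds$, so that
$p=-\Pi_cG$ and $v(b)=0$. By \eqref{decay} and Young's inequality,
\[
\norm{v}_{L^2([a,b];Y)}\le C\norm{G}_{L^2([a,b];X)} .
\]
The right side of \eqref{mass} is at most
$C\norm{v}_Y^2+C\norm{v}_Y\norm{G}_X$. Integration over $[a,b]$ gives
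\eqref{smooth}.

To prove (5), let $f\in L^2$, $U(s)=e^{s\L}\Pi_cf$ and
$I=\int_0^b\norm{QU}_{L^2}^2\,ds$. The adjoint of $e^{s\L}\Pi_c$ is
$\sigma e^{-s\L}\Pi_c\sigma$, and $\norm{Q^2U}_X\le C\norm{QU}_{L^2}$. So
\eqref{smooth} gives
\[
I=\Big(\sigma\int_0^be^{-s\L}\Pi_c\,\sigma Q^2U(s)\,ds,\ f\Big)
\le CI^{1/2}\norm{f}_{L^2}.
\]
Thus $I\le C\norm{f}_{L^2}^2$. Now \eqref{mass} with $p=0$ yields
$\norm{U(b)}_{L^2}\le C\norm{f}_{L^2}$ for all $b>0$. Negative times
follow by conjugation. The $H^2$ bound follows because $\L$ commutes
with $e^{t\L}\Pi_c$ and
\begin{equation}\label{graph}
\norm{f}_{H^2}\sim\norm{f}_{L^2}+\norm{\L f}_{L^2}.
\end{equation}
This completes the proof of Theorem \ref{th:lin}.

\section{Construction of the converging solutions}

We now deduce Theorem \ref{th:main}. Fix $n$ and assume $0<\e\le1$. In
this section all functions are scalar, and $\L$ and its spectral
projections are regarded as real-linear maps. They do not commute with
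multiplication by $i$.

\subsection{The radiation}

Put $\norm{f}_Z=\norm{f}_Y+\norm{\Delta f}_Y$, so that
$\norm{f}_Z\le C\norm{f}_{H^2}$. For $f,g\in H^2$ we have
\begin{equation}\label{prod}
\norm{fg}_{H^2}\le C\norm{f}_Z\norm{g}_{H^2}.
\end{equation}
Indeed, write $(1-\Delta)f=y_1+y_2$ with
$\norm{y_1}_{L^2}+\norm{y_2}_{L^\infty}\le2\norm{f}_Z$, and put
$f_j=(1-\Delta)^{-1}y_j$. Then $f_1$ belongs to the algebra $H^2$. The
kernel of $(1-\Delta)^{-1}$ is in $W^{1,1}$, so $f_2$, $\nabla f_2$ and
$\Delta f_2=f_2-y_2$ are bounded by $C\norm{f}_Z$. The Leibniz rule for
$\Delta(f_2g)$ gives \eqref{prod}.

Let $\xi(t)=e^{t\L}\xi_\infty$. We apply \eqref{decay} to $\xi_\infty$
and to $\L\xi_\infty$, which both lie in $X\cap\Hc(\L)$. Since the
potentials in $\L$ are bounded, this controls $\norm{\xi}_Z$. Together
with Theorem \ref{th:lin} (2) and (5), we get
\begin{equation}\label{xi.est}
\norm{\xi}_{H^2}\le C\e,\qquad
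\norm{\xi}_Z+\norm{\Pi_d(i\xi)}_{H^2}\le C\e\bk{t}^{-3/2}.
\end{equation}
A product of two $H^2$ functions lies in $W^{2,1}\cap H^2$. Writing
$Q^2\bar\xi=Q\cdot Q\bar\xi$ and using \eqref{prod}, we also get
\begin{equation}\label{Qxi.est}
\norm{Q^2\bar\xi}_{W^{2,1}\cap H^2}\le C\e\bk{t}^{-3/2}.
\end{equation}

\subsection{The equation for the correction}

The function $\psi=(Q+h)e^{-iEt+i\theta(t)}$ solves \eqref{Sch} if and
only if
\begin{equation}\label{h.eq}
\pd_th=\L h-i\dot\theta(Q+h)-iF(h),\qquad
F(h)=\la Q(2|h|^2+h^2)+\la|h|^2h .
\end{equation}
We want $h$ to be close to $e^{-i\theta}\xi$, and so we set
\begin{equation}\label{ansatz}
h=\xi+k,\qquad k=w-\theta\,\Pi_c(i\xi).
\end{equation}
By \eqref{L.def},
$(\pd_t-\L)(i\xi)=i\L\xi-\L(i\xi)=2\la Q^2\bar\xi$. Hence \eqref{h.eq}
becomes
\begin{equation}\label{w.eq0}
\pd_tw=\L w-\dot\theta\,iQ+G_0+\Pi_cG_1,
\end{equation}
where
\begin{equation}\label{G.def}
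G_0=-iF(\xi+k)-\dot\theta\,\big[ik+\Pi_d(i\xi)\big],\qquad
G_1=2\la\theta Q^2\bar\xi .
\end{equation}

Let $\Pi_0$ be the Riesz projection of $\L$ at $0$. By Theorem
\ref{th:lin} (1), there is a bounded real-valued linear functional
$\ell$ on $L^2$ with $\L\Pi_0w=\ell(w)\,iQ$. We choose
\begin{equation}\label{theta.def}
\theta(t)=-\int_t^\infty\ell(w(s))\,ds .
\end{equation}
This removes the Jordan block at $0$, and \eqref{w.eq0} turns into an
equation for $w$ alone:
\begin{equation}\label{w.eq}
\pd_tw=\Lt w+G_0+\Pi_cG_1,\qquad\Lt=\L(1-\Pi_0).
\end{equation}
We solve it in the Banach space of $w\in C([0,\infty);H^2)$ with
\[
\norm{w}_*=\sup_{t\ge0}\,\bk{t}^2\norm{w(t)}_{H^2}<\infty .
\]
The sources will be continuous functions $G=(G_0,G_1)$ with values in
$H^2\times(W^{2,1}\cap H^2)$, and we put
\[
\norm{G}_{**}=\sup_{t\ge0}\left\{\bk{t}^3\norm{G_0(t)}_{H^2}
+\bk{t}^{5/2}\norm{G_1(t)}_{W^{2,1}\cap H^2}\right\}.
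\]

\begin{lemma}\label{th:green}
There is a linear map $\Gamma$ such that $w=\Gamma G$ solves
\eqref{w.eq} for any given source with $\norm{G}_{**}<\infty$, and
$\norm{\Gamma G}_*\le C\norm{G}_{**}$.
\end{lemma}

\myproof Let $\Pi_-$ be the sum of the Riesz projections of the
eigenvalues of $\L$ with negative real part, or zero if there are none.
Define
\begin{align*}
\Gamma G(t)={}&\int_0^te^{(t-s)\L}\Pi_-G_0(s)\,ds
-\int_t^\infty e^{(t-s)\Lt}(1-\Pi_-)G_0(s)\,ds\\
&-\int_t^\infty e^{(t-s)\L}\Pi_cG_1(s)\,ds .
\end{align*}
Suppose $\norm{G}_{**}=1$. We show that each integral has $H^2$ norm at
most $C\bk{t}^{-2}$.

For the first, this holds because $e^{t\L}\Pi_-$ decays exponentially as
$t\to\infty$. For the second, note that
$e^{t\Lt}=e^{t\L}(1-\Pi_0)+\Pi_0$. By Theorem \ref{th:lin} (1) and (5),
$e^{t\Lt}(1-\Pi_-)$ is uniformly bounded on $H^2$ for $t\le0$. The
integral is thus at most $C\int_t^\infty\bk{s}^{-3}ds$. For the third,
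apply \eqref{smooth} to $G_1$ and $\L G_1$, and use \eqref{graph}. The
integral converges in $H^2$, locally uniformly in $t$, and is at most
$C(\int_t^\infty\bk{s}^{-5}ds)^{1/2}$.

The sources are continuous in $H^2$, the domain of $\Lt$. Hence
$\Gamma G$ is continuous in $H^2$, is $C^1$ in $L^2$, and satisfies
\eqref{w.eq}.
\myendproof

\subsection{Proof of Theorem \ref{th:main}}

Given $w$, define $\theta$, $k$ and $G=G[w]$ by \eqref{theta.def},
\eqref{ansatz} and \eqref{G.def}. Both $\theta$ and $k$ are linear in
$w$. By \eqref{xi.est} and $\Pi_c(i\xi)=i\xi-\Pi_d(i\xi)$,
\begin{equation}\label{k.est}
\bk{t}^2|\dot\theta|+\bk{t}|\theta|+\bk{t}\norm{k}_{H^2}
+\bk{t}^{3/2}\norm{k}_Z\le C\norm{w}_* .
\end{equation}
Let $\norm{w}_*\le\e$. Then $\norm{h}_{H^2}\le C\e$ and
$\norm{h}_Z\le C\e\bk{t}^{-3/2}$. From \eqref{prod}--\eqref{Qxi.est} and
\eqref{k.est} we obtain
\begin{gather*}
\norm{F(h)}_{H^2}\le C\norm{h}_Z^2
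\big(\norm{Q}_{H^2}+\norm{h}_{H^2}\big)\le C\e^2\bk{t}^{-3},\\
|\dot\theta|\,\norm{ik+\Pi_d(i\xi)}_{H^2}\le C\e^2\bk{t}^{-3},\qquad
\norm{G_1}_{W^{2,1}\cap H^2}\le C\e^2\bk{t}^{-5/2}.
\end{gather*}
Thus $\norm{G[w]}_{**}\le C\e^2$.

Let $w'$ be a second function with $\norm{w'}_*\le\e$, and let
$\theta',k',h'$ correspond to it. By linearity, \eqref{k.est} holds for
$\theta-\theta'$ and $k-k'$, with $\norm{w-w'}_*$ on the right. By
\eqref{prod},
\[
\norm{F(h)-F(h')}_{H^2}\le
C\big(\norm{h}_Z+\norm{h'}_Z\big)\norm{k-k'}_Z .
\]
The other terms of $G$ are bilinear in $(w,w)$ or in $(w,\xi)$. The same
estimates therefore give
\[
\norm{G[w]-G[w']}_{**}\le C\e\norm{w-w'}_* .
\]

By Lemma \ref{th:green}, the map $w\mapsto\Gamma G[w]$ is a contraction
of the ball $\norm{w}_*\le\e$ once $\e\le\e_0(n)$. Its fixed point
solves \eqref{w.eq}, and so gives a solution
$\psi\in C([0,\infty);H^2)$ of \eqref{Sch}. It satisfies
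$\norm{w}_*\le C\e^2$, and hence $|\theta(t)|\le C\e^2\bk{t}^{-1}$.

Finally, $h=(1-i\theta)\xi+\theta\,\Pi_d(i\xi)+w$, so that
\[
e^{iEt}(\psi-\psias)=e^{i\theta}h-\xi
=\big[e^{i\theta}(1-i\theta)-1\big]\xi
+e^{i\theta}\big[\theta\,\Pi_d(i\xi)+w\big].
\]
Since $|e^{i\theta}(1-i\theta)-1|\le\theta^2/2$, the $H^2$ norm of the
right side is at most
\[
C\e^5\bk{t}^{-2}+C\e^3\bk{t}^{-5/2}+C\e^2\bk{t}^{-2}
\le C\e^2\bk{t}^{-2}.
\]
This proves Theorem \ref{th:main} in both cases.
\myendproof

\section{Appendix: Wiener's lemma with a weight}

We prove Lemma \ref{th:W}. After division by a constant, $m=1+\wh a$
with $a\in\A$. The classical lemma of Wiener \cite[Chapter VIII]{Kz}
states that if $a\in L^1(\R)$ and $1+\wh a$ has no real zero, then
$(1+\wh a)(1+\wh b)=1$ for some $b\in L^1(\R)$. Take $b_0\in C_c(\R)$
and put
\[
r=-(a+b_0+a*b_0)=(b-b_0)+a*(b-b_0).
\]
The first expression shows that $r\in\A$. The second shows that
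$\norm{r}_{L^1}<1$ if $b_0$ is close enough to $b$ in $L^1$. By
\eqref{powers}, $\sum_{j\ge1}r^{*j}$ then converges in $\A$, so
$(1-\wh r)^{-1}\in\F$. Since $m(1+\wh b_0)=1-\wh r$, we conclude that
$1/m=(1+\wh b_0)(1-\wh r)^{-1}\in\F$.
\myendproof

\begin{thebibliography}{99}

\bibitem{B} M. Beceanu, New estimates for a time-dependent Schr\"odinger
equation, Duke Math. J. 159 (2011), 417--477; arXiv:0909.4029.

\bibitem{CS} O. Costin and A. Soffer, Resonance theory for Schr\"odinger
operators, Comm. Math. Phys. 224 (2001), 133--152.

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, Bifurcation from simple
eigenvalues, J. Funct. Anal. 8 (1971), 321--340.

\bibitem{C} S. Cuccagna, Stabilization of solutions to nonlinear
Schr\"odinger equations, Comm. Pure Appl. Math. 54 (2001), 1110--1145.

\bibitem{ES} M. B. Erdo\u{g}an and W. Schlag, Dispersive estimates for
Schr\"odinger operators in the presence of a resonance and/or an
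eigenvalue at zero energy in dimension three: II, J. Anal. Math. 99
(2006), 199--248.

\bibitem{GS} M. Goldberg and W. Schlag, Dispersive estimates for
Schr\"odinger operators in dimensions one and three, Comm. Math. Phys.
251 (2004), 157--178; arXiv:math/0306108.

\bibitem{GP} S. Gustafson and T. V. Phan, Stable directions for
degenerate excited states of nonlinear Schr\"odinger equations, SIAM J.
Math. Anal. 43 (2011), 1716--1758; arXiv:1004.1888.

\bibitem{JSW} G. S. Jordan, O. J. Staffans and R. L. Wheeler, Local
analyticity in weighted $L^1$-spaces and applications to stability
problems for Volterra equations, Trans. Amer. Math. Soc. 274 (1982),
749--782.

\bibitem{K1} T. Kato, Wave operators and similarity for some
non-selfadjoint operators, Math. Ann. 162 (1966), 258--279.

\bibitem{K2} T. Kato, {\it Perturbation Theory for Linear Operators},
2nd ed., Springer, 1976.

\bibitem{Kz} Y. Katznelson, {\it An Introduction to Harmonic Analysis},
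3rd ed., Cambridge University Press, 2004.

\bibitem{NPT} K. Nakanishi, T. V. Phan and T.-P. Tsai, Small solutions of
nonlinear Schr\"odinger equations near first excited states, J. Funct.
Anal. 263 (2012), 703--781; arXiv:1008.3581.

\bibitem{RS} M. Reed and B. Simon, {\it Methods of Modern Mathematical
Physics IV: Analysis of Operators}, Academic Press, 1978.

\bibitem{RSS} I. Rodnianski, W. Schlag and A. Soffer, Dispersive analysis
of charge transfer models, Comm. Pure Appl. Math. 58 (2005), 149--216.

\bibitem{R} W. Rudin, {\it Real and Complex Analysis}, 3rd ed.,
McGraw-Hill, 1987.

\bibitem{SW} A. Soffer and M. I. Weinstein, Time dependent resonance
theory, Geom. Funct. Anal. 8 (1998), 1086--1128.

\bibitem{TY} T.-P. Tsai and H.-T. Yau, Stable directions for excited
states of nonlinear Schr\"odinger equations, Comm. Partial Differential
Equations 27 (2002), 2363--2402; arXiv:math-ph/0110037.

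\bibitem{TY2} T.-P. Tsai and H.-T. Yau, Relaxation of excited states in
nonlinear Schr\"odinger equations, Int. Math. Res. Not. 2002, no. 31,
1629--1673.

\bibitem{Y} K. Yajima, The $W^{k,p}$-continuity of wave operators for
Schr\"odinger operators, J. Math. Soc. Japan 47 (1995), 551--581.

\end{thebibliography}

\end{document}
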